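\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convex universal cases for carpenter's rulers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex planar set of diameter $1$ is a universal case if every polygonal chain with links of length at most $1$ can be folded into it. In 2005, C\u{a}linescu and Dumitrescu asked for the least area of such a set, and gave an example $R$ of area $\pi/3-\sqrt3/4=0.614\ldots$. We prove that $R$ is the unique smallest case when the chain must be folded online, one link at a time. Without this restriction we do not determine the minimum, but we show that $R$ is a strict local minimiser, and we raise the lower bound from $0.476$ to $0.57$. Since non-convex cases of area less than $0.57$ are known, it follows that the convex and non-convex versions of the problem have different answers.
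\end{abstract}

\maketitle

\section{Introduction}

In 1985, Hopcroft, Joseph and Whitesides~\cite{HJW} showed that it is NP-complete to decide whether a chain of hinged rods can be folded into an interval of given length. In the plane, the least diameter of a folding is simply the length of the longest rod. C\u{a}linescu and Dumitrescu~\cite{CD} observed that one container of this diameter can serve for all chains at once, and asked how small it can be.

A \emph{ruler} is a finite sequence $\ell_1,\dots,\ell_n\in(0,1]$, and a \emph{case} is a compact convex set $K\subseteq\RR^2$ of diameter $1$. A \emph{folding} of the ruler in $K$ is a sequence $x_0,\dots,x_n\in K$ with $|x_i-x_{i-1}|=\ell_i$ for all $i$. Links are allowed to cross. A case is \emph{universal} if every ruler has a folding in it.

\begin{problem}[C\u{a}linescu and Dumitrescu]\label{prob:main}
What is the least area of a universal case?
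\end{problem}

The smallest known example is already in~\cite{CD}. It is obtained from a Reuleaux triangle by cutting off one of its three circular segments:
\[
R=\{(x,y): y\ge0,\ x^2+y^2\le1,\ (x-1)^2+y^2\le1\},\qquad \area(R)=\frac\pi3-\frac{\sqrt3}4=0.614\ldots.
\]
The union of the two circular arcs of $R$ is connected, and each of its points is at distance $1$ from another. Hence every link, whatever its length, can be laid from any point of this union to another one. In the other direction, C\u{a}linescu and Dumitrescu proved the lower bound $3/8$, which Klein and Lenz~\cite{KL} improved to $0.476$ in 2007. We know of no later improvement of either bound.

The folding in $R$ just described never looks ahead. We call a case \emph{online universal} if there are a starting point $x_0$ and a rule that chooses $x_i$ from $\ell_1,\dots,\ell_i$ alone and always produces a folding. Our first result solves Problem~\ref{prob:main} for such cases.

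\begin{theorem}\label{thm:online}
Every online universal case $K$ satisfies $\area(K)\ge\pi/3-\sqrt3/4$, with equality if and only if $K$ is congruent to $R$.
\end{theorem}

The problem is harder when the whole ruler is known in advance, because the folder can then steer away from positions that a later link would punish. We show that this does not help for cases close to $R$.

\begin{theorem}\label{thm:local}
There is $\eta>0$ such that every universal case $K$ within Hausdorff distance $\eta$ of $R$ satisfies $\area(K)\ge\area(R)$, with equality only if $K$ is congruent to $R$.
\end{theorem}

In particular, nothing more can be cut from $R$. Indeed, if $K\subsetneq R$ were a universal case, then $(1-t)R+tK$, which contains $K$, would contradict Theorem~\ref{thm:local} for small $t>0$.

For arbitrary universal cases we fall short of the value $0.614\ldots$, so Problem~\ref{prob:main} in its unrestricted form remains open. Our next result closes more than two thirds of the interval between the known bounds.

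\begin{theorem}\label{thm:global}
Every universal case has area greater than $0.57$.
\end{theorem}

Theorems~\ref{thm:local} and~\ref{thm:global} use only the rulers $1,\ell,1,\ell,\dots,1$. Short rulers of this kind appear in the earlier lower bounds~\cite{CD,ChD}. We let the number of links tend to infinity, and study the unit link whose direction is extreme.

\subsection{Related work}

Problem~\ref{prob:main} belongs to the same family as Lebesgue's universal cover problem and Moser's worm problem; see~\cite[Section 11.4]{BMP}. Alt, Buchin, Cheong, Hurtado, Knauer, Schulz and Whitesides~\cite{Alt} considered rulers with few links. All rulers with at most six links fit in one case of area $0.523\ldots$ (see also~\cite{ChD}), so Theorem~\ref{thm:global} cannot be proved with such rulers.

Chen and Dumitrescu~\cite{ChD} dropped convexity, requiring the links as well as the hinges to lie in the container, and found a container of area about $0.583$. Jiang, Jiang and Jiang~\cite{JJJ} reduced this to less than $0.56$. Together with Theorem~\ref{thm:global}, this shows that the convex and non-convex problems have different answers.

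\subsection{Structure}

Section~\ref{sec:prelim} recalls what we need about bodies of constant width, and Section~\ref{sec:online} proves Theorem~\ref{thm:online}. In Section~\ref{sec:gaps} we derive the restrictions imposed by long alternating rulers. They are applied in Section~\ref{sec:local} to prove Theorem~\ref{thm:local} and in Section~\ref{sec:global} to prove Theorem~\ref{thm:global}. Open problems are in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We write $e(\theta)=(\cos\theta,\sin\theta)$, and $|AB|$ for the distance between $A$ and $B$. The following facts are classical; see~\cite{MMO}.

\begin{proposition}\label{prop:cw}
Every planar set of diameter $1$ lies in a convex body $W$ of constant width $1$. Every such body has the following properties.
\begin{enumerate}
\item It is strictly convex. Its boundary point $\gamma(\theta)$ with outer normal $e(\theta)$ is a Lipschitz function of $\theta$, and there is a measurable $\rho\colon\RR\to[0,1]$ with
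\begin{equation}\label{eq:cw}
\gamma(\theta)-\gamma(\theta+\pi)=e(\theta),\qquad \gamma'=\rho\,e'\ \text{ a.e.},\qquad \rho(\theta)+\rho(\theta+\pi)=1.
\end{equation}
Conversely, every Lipschitz curve of this form bounds a body of constant width $1$.
\item The only pairs of points of $W$ at distance $1$ are the pairs $\gamma(\theta),\gamma(\theta+\pi)$.
\item Its support function $h$ satisfies $h+h''=\rho$ and $\area(W)=\frac12\int_0^{2\pi}(h^2-h'^2)$.
\item \textup{(Blaschke--Lebesgue)} We have $\area(W)\ge(\pi-\sqrt3)/2$.
\end{enumerate}
\end{proposition}

A \emph{corner} of $W$ is a boundary point with more than one outer unit normal. There are countably many corners, and any other boundary point is at distance $1$ from exactly one point of $W$. We also need the well-known monotonicity of distances along the boundary.

\begin{lemma}\label{lem:mono}
Let $W$ have constant width $1$.
\begin{enumerate}
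\item If $\theta_0\le\theta_1\le\theta_2\le\theta_3\le\theta_0+\pi$, then $|\gamma(\theta_2)-\gamma(\theta_1)|\le|\gamma(\theta_3)-\gamma(\theta_0)|$.
\item If $0<\ell<1$, then each of the arcs $\gamma([\theta_0-\pi,\theta_0])$ and $\gamma([\theta_0,\theta_0+\pi])$ contains exactly one point at distance $\ell$ from $\gamma(\theta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in[\theta_0,\theta_0+\pi]$, the derivative of $\frac12|\gamma(\theta)-\gamma(\theta_0)|^2$ is $\rho(\theta)\langle\gamma(\theta)-\gamma(\theta_0),e'(\theta)\rangle$. The point $\gamma(\theta_0)$ belongs to the arc $\gamma([\theta-\pi,\theta])$. The chord of this arc is parallel to $e(\theta)$, and the arc lies on the side of it towards which $-e'(\theta)$ points. So the inner product is non-negative. It vanishes only if $\gamma(\theta_0)$ is an end of the chord, in which case $|\gamma(\theta)-\gamma(\theta_0)|\in\{0,1\}$. Both statements follow from this and its mirror image.
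\end{proof}

The \emph{cap} of a boundary arc is the region between the arc and its chord. For an interval $I$ of length at most $\pi$, the cap of $\gamma(I)$ has area
\begin{equation}\label{eq:cap}
\mathcal C_I(\rho)=\frac12\iint_{\theta,\theta'\in I,\ \theta<\theta'}\rho(\theta)\rho(\theta')\sin(\theta'-\theta)\,d\theta\,d\theta'.
\end{equation}
For an arc of length $t$ on a unit circle this equals
\[
s(t)=\tfrac12(t-\sin t).
\]
Note that $s(\pi/3)=0.09058\ldots$ and $\area(R)=(\pi-\sqrt3)/2-s(\pi/3)$.

\section{Folding one link at a time}\label{sec:online}

In this section we show that the hinges used by an online rule fill the boundary of a body of constant width, apart from at most one circular arc.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
We have seen that $R$ is online universal. Let $K$ be any online universal case, and let $G\subseteq K$ be the closure of the set of all points that its rule ever chooses. By compactness,
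\begin{equation}\label{eq:G}
\text{for all $x\in G$ and $\ell\in(0,1]$ there is $y\in G$ with $|x-y|=\ell$.}
\end{equation}
Let $W\supseteq K$ have constant width $1$. Taking $\ell=1$ shows that $G\subseteq\partial W$. Put $O=\partial W\setminus G$, which is open in $\partial W$.

\begin{claim}
The set $O$ is empty or an open arc.
\end{claim}

\begin{proof}
Any two points of $O$ are the ends of an arc $\Gamma=\gamma(I)$, where $I$ has length at most $\pi$. It suffices to show that $\Gamma\subseteq O$.

Suppose first that some component of $G\cap\Gamma$ is an arc with distinct ends $y_0,z_0$. There are points $y,z\in O\cap\Gamma$, on opposite sides of this component and arbitrarily close to $y_0,z_0$, and we may assume that $y$ is not a corner. By continuity, some point $x$ of the component has $|x-y|=|x-z|=\ell>0$. If $\ell=1$, then Lemma~\ref{lem:mono}(i) gives $|z-y|=1$ as well, which is impossible as $y$ is not a corner. Hence $\ell<1$. By Lemma~\ref{lem:mono}(ii), $y$ and $z$ are the only boundary points at distance $\ell$ from $x$, contradicting~\eqref{eq:G}.

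Thus $O\cap\Gamma$ is open and dense in $\Gamma$. Suppose that $x\in G\cap\Gamma$. On each side of $x$, the points of $\Gamma$ near $x$ are parametrised homeomorphically by their distance $\ell$ from $x$, and those in $O$ correspond to an open dense set of small $\ell$. These two sets intersect, which again contradicts~\eqref{eq:G}.
\end{proof}

If $O$ is empty, then $K=W$ and $\area(K)>\area(R)$. Otherwise $\gamma^{-1}(O)$ is an open interval $I$, modulo $2\pi$. As $G$ contains two points at distance $1$, the length $\delta$ of $I$ is at most $\pi$. For $\theta\in I$, the point $\gamma(\theta+\pi)$ therefore lies in $G$. It is at distance $1$ from $\gamma(\theta)\notin G$ and also from a point of $G$, so it is a corner. Since there are only countably many corners, $\gamma$ is constant on $I+\pi$.

Hence $O$ is an arc of length $\delta$ on a unit circle centred at a point of $W$. Its chord has length at most $1$, so $\delta\le\pi/3$, and
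\[
\area(K)\ge\area(\conv G)=\area(W)-s(\delta)\ge\frac{\pi-\sqrt3}2-s(\pi/3)=\area(R).
\]
If equality holds, then $K=\conv G$ and $\delta=\pi/3$. The ends of $O$ and its centre then form a unit equilateral triangle, so $W$ is a Reuleaux triangle and $K$ is congruent to $R$.
\end{proof}

\section{Gaps and alternating rulers}\label{sec:gaps}

From now on $K$ is a universal case. A \emph{diameter} of $K$ is a segment of length $1$ in $K$. Let $X$ be the set of ends of diameters, and let
\[
\Phi=\{\theta\in\RR: e(\theta)\in K-K\}
\]
be the set of their directions. It is closed and $\pi$-periodic. For every body $W\supseteq X$ of constant width $1$, the diameters of $K$ are the segments $[\gamma(\theta),\gamma(\theta+\pi)]$ with $\theta\in\Phi$, and $X=\gamma(\Phi)$. If $\Phi=\RR$, then $K\supseteq W$ and $\area(K)>0.7$, so we assume that $\Phi\ne\RR$.

A \emph{gap} is a component $I$ of $\RR\setminus\Phi$, where we identify $I$ with $I+\pi$. Its length $\delta$ is less than $\pi$, as otherwise $X$ would have only two points and the ruler $1,\frac12,1$ would not fit. Each gap has two \emph{arcs}, $\gamma(I)$ and $\gamma(I+\pi)$, one of which may be a single point. The lengths $c,c'$ of their chords depend only on $K$, and we call them the \emph{chords of the gap}. By~\eqref{eq:cw} and the triangle inequality,
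\begin{equation}\label{eq:chordsum}
c+c'\ge2\sin(\delta/2).
\end{equation}
Removing from $W$ the caps of all these arcs leaves $\conv X\subseteq K$. Therefore
\begin{equation}\label{eq:remove}
\area(K)\ge\area(W)-\sum_{\text{gaps }I}\bigl(\mathcal C_I(\rho)+\mathcal C_I(1-\rho)\bigr).
\end{equation}

\subsection{A normal form}

We use the freedom in the choice of $W$ to describe each gap by three numbers.

\begin{lemma}\label{lem:normal}
The body $W\supseteq X$ can be chosen so that the following holds for every gap $I$. Let $M\ge m$ be the lengths of its arcs, so that $M+m=\delta$, and put $a=\sin(M/2)$ and $b=\sin(m/2)$. Then there is $\mu\in[0,1]$ such that:
\begin{enumerate}
\item the arcs of lengths $M$ and $m$ have chords $2a\sqrt{1-\mu b^2}\ge2b\sqrt{1-\mu a^2}$, respectively, and the first chord has a projection of length $2a\cos(m/2)$ in the direction $e'(\bar\theta)$, where $\bar\theta$ is the midpoint of $I$;
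\item the two caps have total area $s(M)+(1-\mu)s(m)+\mu b^2\sin M$;
\item $\int_I\rho(1-\rho)=\mu m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $W$, and use the coordinate $t=\theta-\bar\theta\in(-\delta/2,\delta/2)$ on $I$. Let $\rho_0$ and $\rho_1$ be the indicator functions of the initial and the final subinterval of length $g$, where $g\in[0,\delta]$ is chosen so that
\[
\int_I\rho\cos t=\int_I\rho_0\cos t=\int_I\rho_1\cos t.
\]
Then
\[
\int_I(\rho_1-\rho)\sin t=\int_I(\rho_1-\rho)\bigl(\tan t-\tan(\delta/2-g)\bigr)\cos t\ge0,
\]
and similarly $\int_I(\rho-\rho_0)\sin t\ge0$. So there is $\lambda\in[0,1]$ for which $\rho_\lambda=\lambda\rho_1+(1-\lambda)\rho_0$ satisfies $\int_I\rho_\lambda e'=\int_I\rho e'$. Replace $\rho$ by $\rho_\lambda$ on $I$, and change it accordingly on the translates of $I$ by multiples of $\pi$. Doing this for all gaps preserves~\eqref{eq:cw} and leaves $\gamma$ unchanged on $\Phi$. Now $\{M,m\}=\{g,\delta-g\}$, and we put $\mu=4\lambda(1-\lambda)$.

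The function $1-\rho_\lambda$ has the same form as $\rho_\lambda$, with $\delta-g$ and $1-\lambda$ in place of $g$ and $\lambda$. Hence (i) follows from
\[
\int_I\rho_\lambda\cos t=2\sin\frac g2\cos\frac{\delta-g}2,\qquad
\int_I\rho_\lambda\sin t=2(2\lambda-1)\sin\frac g2\sin\frac{\delta-g}2.
\]
The function $\rho_1-\rho_0$ equals $-1$ and $+1$ on two intervals of length $m$ whose midpoints are $M$ apart, and vanishes elsewhere. This gives (iii), and also $\mathcal C_I(\rho_1-\rho_0)=2s(m)-2b^2\sin M$. As $\mathcal C_I$ is a quadratic form,
\[
\mathcal C_I(\rho_\lambda)+\mathcal C_I(1-\rho_\lambda)=s(M)+s(m)-2\lambda(1-\lambda)\,\mathcal C_I(\rho_1-\rho_0),
\]
which is (ii).
\end{proof}

We fix such a body $W$ for the rest of the paper.

\subsection{The extreme diameter}\label{subsec:extreme}

Single out a gap. After a rotation, it is $(-\delta,0)$, and its arc of length $M$ is $\gamma([-\delta,0])$. Put $\beta=\pi-\delta$, and for $0\le\theta\le\beta$ write
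\[
P(\theta)=\gamma(\theta),\qquad Q(\theta)=\gamma(\theta+\pi).
\]
The diameters of $K$ are the segments $[P(\theta),Q(\theta)]$ with $\theta\in\Phi\cap[0,\beta]$. Set
\[
A=P(0),\qquad C=P(\beta),\qquad D=Q(0),\qquad B=Q(\beta),\qquad L=|AB|.
\]
The points $A,C,D,B$ lie on $\partial W$ in this order, $|AD|=|BC|=1$, and the chords of our gap are $L\ge|CD|$. A reflection of the plane, with $\theta$ replaced by $\beta-\theta$, exchanges the roles of $(P,A,C)$ and $(Q,B,D)$. Each statement below therefore has a mirror image.

The next lemma is our main use of universality.

\begin{lemma}\label{lem:extreme}
For every $\ell\in(0,L)$ there are $\theta<\theta'$ in $\Phi\cap[0,\beta]$ such that
\[
|P(\theta)P(\theta')|=\ell\qquad\text{and}\qquad|BQ(\theta)|\ge\min\{\ell,1-\ell\}.
\]
\end{lemma}

\begin{proof}
By compactness, the two-way infinite ruler $\dots,1,\ell,1,\ell,\dots$ has a folding in $K$. Let $\Omega\subseteq\Phi\cap[0,\beta]$ be the closure of the set of parameters of its unit links. For every $\theta\in\Omega$, each of $P(\theta)$ and $Q(\theta)$ is at distance $\ell$ from a point of $P(\Omega)\cup Q(\Omega)$. We take $\theta=\min\Omega$.

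For any $\theta'\in\Omega$, the interval $[\theta'-\pi,\theta]$ has length at most $\pi$ and contains $[-\delta,0]$. Lemma~\ref{lem:mono} gives $|P(\theta)Q(\theta')|\ge L>\ell$. Hence $|P(\theta)P(\theta')|=\ell$ for some $\theta'\in\Omega$, and necessarily $\theta'>\theta$.

Now consider $Q(\theta)$. If it is at distance $\ell$ from $Q(\theta'')$ with $\theta''\in\Omega$, then $|BQ(\theta)|\ge\ell$ by Lemma~\ref{lem:mono}. Otherwise it is at distance $\ell$ from $P(\theta'')$ with $\theta''\in\Omega$. The interval $[\theta'',\theta+\pi]$ has length at most $\pi$ and contains $\beta$, so $|CQ(\theta)|\le\ell$. As $|BC|=1$, we get $|BQ(\theta)|\ge1-\ell$.
\end{proof}

\begin{corollary}\label{cor:shape}
For every gap we have $|AC|,|BD|\ge L$ and
\begin{equation}\label{eq:shape}
2\sin(M/2)\sin(m+M/2)\le\cos M.
\end{equation}
Moreover, $\delta\le\pi/2$ and $M\le\pi/3$.
\end{corollary}

\begin{proof}
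Letting $\ell\to L$ in Lemma~\ref{lem:extreme} and its mirror image gives $|AC|,|BD|\ge L$. Since $C-B=e(\beta)$ and $A-D=e(0)$, these inequalities say that $\langle A-B,e(\beta)\rangle\le\frac12$ and $\langle A-B,e(0)\rangle\le\frac12$. We add them and use $e(0)+e(\beta)=2\sin(\delta/2)\,e'(-\delta/2)$. By Lemma~\ref{lem:normal}(i),
\[
1\ge4\sin\frac\delta2\sin\frac M2\cos\frac m2=1-\cos\delta+\cos m-\cos M.
\]
This is~\eqref{eq:shape}, and it implies $\cos\delta\ge0$. Finally, if $M>\pi/3$, then the left-hand side of~\eqref{eq:shape} exceeds $\frac12$ and the right-hand side is less than $\frac12$.
\end{proof}

\subsection{The other gaps}

Every other gap is represented by an interval $(\theta_1,\theta_2)\subseteq[0,\beta]$. For such a gap we write
\[
c=|P(\theta_1)P(\theta_2)|,\qquad c'=|Q(\theta_1)Q(\theta_2)|,\qquad d_1=|AP(\theta_1)|,\qquad d_2=|AP(\theta_2)|.
\]
The next two lemmas show that a long chord $c$ forces a diameter to stay away from both $A$ and $B$, and that this cannot happen when $L$ is close to $1$.

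\begin{lemma}\label{lem:other}
If $d_1<\ell<L$, then there is $\theta\in[0,\beta]$ with $|BQ(\theta)|\ge\min\{\ell,1-\ell\}$ and $|AP(\theta)|\ge d_2-\ell$. If also $\ell<c$, then we may require $|AP(\theta)|\ge c$.
\end{lemma}

\begin{proof}
Take $\theta<\theta'$ from Lemma~\ref{lem:extreme}, and recall that neither lies in $(\theta_1,\theta_2)$. As $\ell>d_1$, Lemma~\ref{lem:mono} excludes $\theta'\le\theta_1$. So $\theta'\ge\theta_2$, and $|AP(\theta)|\ge|AP(\theta')|-\ell\ge d_2-\ell$. If $\ell<c$, then $[\theta,\theta']$ cannot contain the gap. Hence $\theta\ge\theta_2$ and $|AP(\theta)|\ge c$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\theta\in[0,\beta]$ and $x,y\in[0,\frac14]$. If $|AP(\theta)|\ge x$ and $|BQ(\theta)|\ge y$, then
\[
1-L^2\ge\tfrac{15}8\,xy.
\]
\end{lemma}

\begin{proof}
We may assume that $x,y>0$. Write $P=P(\theta)$ and $Q=Q(\theta)$. The arc $\gamma([\theta-\pi,\theta])$ visits $Q,B,A,P$ in this order and lies on one side of the line $PQ$. On it, choose $A'$ between $A$ and $P$ with $|A'P|=x$, and $B'$ between $Q$ and $B$ with $|B'Q|=y$. By Lemma~\ref{lem:mono}, $|A'B'|\ge L$.

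Let $\xi=\cos\angle QPA'$ and $\zeta=\cos\angle PQB'$. From $|A'Q|,|B'P|\le1$ we get $\xi\ge x/2$ and $\zeta\ge y/2$. Using $\xi\zeta\le\xi^2+\zeta^2$ and $\sqrt{(1-\xi^2)(1-\zeta^2)}\ge1-\xi^2-\zeta^2$, we find
\begin{align*}
|A'B'|^2&=1+x^2+y^2-2x\xi-2y\zeta+2xy\Bigl(\xi\zeta-\sqrt{(1-\xi^2)(1-\zeta^2)}\Bigr)\\
&\le1+x^2+y^2-2xy+(4xy\xi^2-2x\xi)+(4xy\zeta^2-2y\zeta).
\end{align*}
As $x,y\le\frac14$, the last two brackets decrease in $\xi,\zeta\in[0,1]$. Substituting $\xi=x/2$ and $\zeta=y/2$ gives $L^2\le1-xy(2-x^2-y^2)\le1-\frac{15}8xy$.
\end{proof}

\section{Local minimality}\label{sec:local}

We deduce Theorem~\ref{thm:local} from the following proposition. Shortening the straight side of $R$ by $\eps$ costs area of order $\eps$, whereas the new gaps that this permits save only $O(\eps^{3/2})$.

\begin{proposition}\label{prop:long}
There is $\eps_0>0$ such that, if a universal case $K$ has a gap with a chord $L>1-\eps_0$, then $\area(K)\ge\area(R)$, with equality only if $K$ is congruent to $R$.
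\end{proposition}

\begin{proof}
Single out this gap as in Section~\ref{subsec:extreme}, with $L$ its longer chord. Let $\eps>0$ satisfy $1-L\le\eps\le\eps_0$. All implied constants below are absolute.

\begin{claim}\label{cl:small}
The caps of all the other gaps have total area $O(\eps^{3/2})$.
\end{claim}

\begin{proof}
By~\eqref{eq:cap}, the two caps of a gap of length $t$ have total area at most $s(t)\le t^3/12$. By~\eqref{eq:chordsum} this is $O(c^3+c'^3)$. By symmetry it suffices to prove that $\sum c^3=O(\eps^{3/2})$.

We first bound $\sum\Delta^3$, where $\Delta=d_2-d_1$. The intervals $(d_1,d_2)\subseteq[0,1]$ of different gaps are disjoint, by Lemma~\ref{lem:mono}. Put $g(t)=\min\{t,1-t,\frac14\}$. Lemmas~\ref{lem:other} and~\ref{lem:product} give
\begin{equation}\label{eq:local}
\min\{d_2-\ell,\tfrac14\}\,g(\ell)\le2\eps\qquad\text{whenever }d_1<\ell<L.
\end{equation}
If $d_1<\sqrt\eps$, then taking $\ell=\sqrt\eps$ shows that $d_2\le3\sqrt\eps$. So the gaps with $g(d_1)<\sqrt\eps$ have $\sum\Delta\le4\sqrt\eps$, and contribute $O(\eps^{3/2})$.

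If $g(d_1)\ge\sqrt\eps$, then letting $\ell\to d_1$ in~\eqref{eq:local} gives $\Delta\le2\eps/g(d_1)\le2g(d_1)$. It follows that $\max\{g(t),\sqrt\eps\}\le3g(d_1)$ on $(d_1,d_2)$. These gaps therefore contribute at most
\[
\sum\frac{4\eps^2\Delta}{g(d_1)^2}\le36\eps^2\int_0^1\frac{dt}{\max\{g(t),\sqrt\eps\}^2}=O(\eps^{3/2}).
\]

It remains to compare $c$ with $\Delta$. By Lemma~\ref{lem:mono}, $L\le|BP(\theta)|\le1$ for all $\theta\in[0,\beta]$. So radial projection onto the unit circle about $B$ moves each $P(\theta)$ by at most $\eps$. The angles $\alpha_i=\angle ABP(\theta_i)$ satisfy $\alpha_1\le\alpha_2\le\angle ABC\le\pi/2$, and
\[
c\le\alpha_2-\alpha_1+2\eps,\qquad
\Delta\ge2\sin\frac{\alpha_2}2-2\sin\frac{\alpha_1}2-4\eps\ge\frac{\alpha_2-\alpha_1}{\sqrt2}-4\eps.
\]
Thus $c\le\sqrt2\,\Delta+8\eps$. The gaps with $c>16\eps$ have $c\le3\Delta$, and the remaining ones contribute $O(\eps^2)$ to $\sum c^3$, because $\sum c\le\pi$.
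\end{proof}

Suppose that $L<1$, and take $\eps=1-L$. For the distinguished gap, Lemma~\ref{lem:normal}(i) gives
\[
2\sin(M/2)\cos(m/2)\le1-\eps\le2\sin(M/2).
\]
The second inequality and Corollary~\ref{cor:shape} give $M=\pi/3-O(\eps)$ and then $m=O(\eps)$. The first now gives $M\le\pi/3-2\eps/\sqrt3+O(\eps^2)\le\pi/3-\eps$. Since $s'(\pi/3)=\frac14$, Lemma~\ref{lem:normal}(ii) shows that the caps of this gap have total area at most $s(\pi/3)-\eps/4+O(\eps^2)$. By~\eqref{eq:remove}, Claim~\ref{cl:small} and the Blaschke--Lebesgue theorem,
\[
\area(K)\ge\area(R)+\eps/4-O(\eps^{3/2})>\area(R),
\]
provided that $\eps_0$ is small enough.

If $L=1$, then Corollary~\ref{cor:shape} forces $M=\pi/3$ and $m=0$. So $C=D$, and $W$ is the Reuleaux triangle with vertices $A,B,C$. Letting $\eps\to0$ in Claim~\ref{cl:small} shows that there are no other gaps. Hence $\conv X\subseteq K$ is congruent to $R$.
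\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that there are counterexamples $K_n\to R$. The case $R$ has a single gap, of length $\pi/3$. Choose coordinates in which this gap is $(-\pi/3,0)$, as in Section~\ref{subsec:extreme}. The function $\gamma$ of $R$ is constant on $[-2\pi/3,-\pi/3]$ and on $[0,\pi/3]$, and its values there are the ends of the straight side of $R$.

Every limit of diameters of the $K_n$ is a diameter of $R$. So a closed subinterval of $(-\pi/3,0)$ lies in a gap of $K_n$ once $n$ is large. Let $(\varphi_n,\varphi_n')$ be the gap of $K_n$ containing $-\pi/6$. Its length is at most $\pi/2$ by Corollary~\ref{cor:shape}. Along a subsequence, $\varphi_n$ therefore converges to a point of $[-\pi/2,-\pi/3]$, $\varphi_n'$ converges to a point of $[0,\pi/6]$, and the corresponding diameters converge to those of $R$. One chord of this gap then tends to $1$, contradicting Proposition~\ref{prop:long}.
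\end{proof}

\section{A lower bound for all universal cases}\label{sec:global}

A gap with two long arcs can have large caps, but it also tends to make $W$ rounder, and so larger. To exploit this, we replace the Blaschke--Lebesgue theorem by a consequence of Hurwitz's Fourier expansion of the area. With the notation of Lemma~\ref{lem:normal}, define the \emph{cost} of a gap to be
\[
J=s(M)+(1-\mu)s(m)+\mu\bigl(b^2\sin M-m/16\bigr).
\]

\begin{lemma}\label{lem:cost}
We have $\area(K)\ge7\pi/32-\sum J$, where the sum is over all gaps.
\end{lemma}

\begin{proof}
The function $f=h-\frac12$ satisfies $f(\theta+\pi)=-f(\theta)$. After a translation of $W$, it therefore contains only Fourier modes of odd order $k\ge3$. As $f+f''=\rho-\frac12$ and $k^2-1\le(k^2-1)^2/8$, Parseval's identity gives
\[
\area(W)=\frac\pi4-\int_0^\pi(f'^2-f^2)\ge\frac\pi4-\frac18\int_0^\pi\Bigl(\rho-\frac12\Bigr)^2=\frac{7\pi}{32}+\frac18\int_0^\pi\rho(1-\rho).
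\]
Now use~\eqref{eq:remove} and parts (ii) and (iii) of Lemma~\ref{lem:normal}.
\end{proof}

We next bound the cost in terms of the chords. For $0\le w\le2$, let
\[
\psi(w)=\max\Bigl\{0,\ \frac{11}{60}S^3+\frac8{99}S^5-\frac S{16}\Bigr\},\qquad\text{where }S=S(w)=\sqrt{1+\frac w2}-\sqrt{1-\frac w2}.
\]
The function $S$ is convex and increasing, so $\psi$ is convex and non-decreasing. Since $S(1.05)^2<0.298$, we have $\psi=0$ on $[0,1.05]$.

\begin{lemma}\label{lem:chords}
A gap with chords $c,c'$ has cost $J\le(c^3+c'^3)/11+\psi(c+c')$.
\end{lemma}

\begin{proof}
The ratio $s(t)/\sin^3(t/2)$ increases on $(0,\pi/3]$, because the ratio of the derivatives does. At $t=\pi/3$ it is less than $8/11$. Using $M\le\pi/3$, $\sin M\le2a$ and $m\ge2b$, we obtain
\[
J\le\tfrac8{11}(a^3+b^3)+\mu\bigl(2ab^2-\tfrac8{11}b^3-\tfrac18b\bigr).
\]
Lemma~\ref{lem:normal}(i) and the inequality $(1-z)^{3/2}\ge1-\frac32z$ give $c^3+c'^3\ge8(a^3+b^3)-12\mu a^2b^2(a+b)$. Writing $S_0=a+b$, we deduce that
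\[
J-\frac{c^3+c'^3}{11}\le\mu b\Bigl(2S_0b-\frac{30}{11}b^2+\frac{12}{11}S_0a^2b-\frac18\Bigr)\le\mu b\Bigl(\frac{11}{30}S_0^2+\frac{16}{99}S_0^4-\frac18\Bigr),
\]
where we maximised the quadratic in $b$ and used $a^2b\le4S_0^3/27$. Finally, $\mu b\le S_0/2$, and~\eqref{eq:chordsum} gives $S_0\le2\sin(\delta/4)=S(2\sin(\delta/2))\le S(c+c')$.
\end{proof}

Since the lengths of the gaps are summable, some gap has a chord of maximal length. We call it the \emph{main gap} and single it out as in Section~\ref{subsec:extreme}. From here on, $M,m,\delta,\beta$ and $L$ refer to the main gap, and $\sum'$ denotes a sum over the other gaps. Let $p$ and $q$ be the lengths of the arcs $P([0,\beta])$ and $Q([0,\beta])$, so that $p+q=\beta$.

\begin{lemma}\label{lem:sum}
We have $\sum'(c^3+c'^3)\le(p^3+q^3)/7$ and $\sum'\psi(c+c')\le\psi(\beta/2)$.
\end{lemma}

\begin{proof}
List the positive chords $c$ as $c_1\ge c_2\ge\cdots$, and put $r_k=p-c_1-\dots-c_k$. Given $0<\ell<c_k\le L$, take $\theta<\theta'$ from Lemma~\ref{lem:extreme}. By Lemma~\ref{lem:mono}, the interval $[\theta,\theta']$ contains none of the first $k$ gaps. As its ends lie in $\Phi$, it is disjoint from them. The arc $P([\theta,\theta'])$ has length at least $\ell$, so $r_k\ge\ell$. Hence $r_k\ge c_k$, and
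\[
r_{k-1}^3-r_k^3=(r_k+c_k)^3-r_k^3\ge7c_k^3.
\]
Summing over $k$ and adding the mirror image proves the first inequality.

From $r_1\ge c_1$ and $r_2\ge c_2$ we get $c_1\le p/2$ and $c_1+c_2\le3p/4$, and similarly for $q$. In particular, $c+c'\le\beta/2$ for every gap other than the main one. If two of these gaps had $c+c'>1$, then $3\beta/4>2$. This would give $L\le\delta<\frac12$, contradicting $c+c'\le2L$. So at most one term $\psi(c+c')$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
As $7\pi/32>0.687$, by Lemma~\ref{lem:cost} it is enough to show that the total cost is at most $0.116$. The main gap has cost at most
\[
J^*(M,m)=s(M)+\max\bigl\{s(m),\ \sin^2(m/2)\sin M-m/16\bigr\}.
\]
We need two lower bounds on $p$ and $q$. First, $p+m\ge|AD|=1$. Second, $p\ge|AC|\ge L\ge\sin(\delta/2)\ge0.45\,\delta$, by Corollary~\ref{cor:shape} and~\eqref{eq:chordsum}. With their mirror images, these give
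\begin{equation}\label{eq:legs}
p,q\ge1-m\qquad\text{and}\qquad p,q\ge0.45\,\delta.
\end{equation}
We quote particular values of $M$ and $m$ in degrees, although all formulae use radians. For $M\le60^\circ$ and $m\le45^\circ$, the left-hand side of~\eqref{eq:shape} increases in both variables, and the right-hand side decreases in $M$. The inequality fails at
\begin{equation}\label{eq:fail}
(M,m)=(58^\circ,5^\circ),\quad(50^\circ,25^\circ),\quad(47^\circ,36^\circ),
\end{equation}
so our pair $(M,m)$ cannot be at least as large as any of these in both coordinates.

\medskip
\noindent\textbf{Case (i): $M\le30^\circ$.}
The main gap costs at most $s(\pi/6)+(\pi/6)^2/8<0.047$. Every other gap has $c+c'\le2L\le2M<1.05$, so $\psi(c+c')=0$. By Lemma~\ref{lem:chords}, the other gaps together cost at most
\[
L^2\beta/11\le M^2(\pi-M)/11<0.066.
\]
The total is less than $0.113$.

\medskip
\noindent\textbf{Case (ii): $30^\circ\le M\le58^\circ$.}
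If $p,q\ge\sigma$, then $p^3+q^3\le\sigma^3+(\beta-\sigma)^3$. By Lemmas~\ref{lem:chords} and~\ref{lem:sum}, the total cost is then at most
\[
T=J^*(M,m)+\frac{\sigma^3+(\beta-\sigma)^3}{77}+\psi(\beta/2),\qquad\beta=\pi-M-m.
\]
Since $m\le M$ and $m\le45^\circ$, it follows from~\eqref{eq:fail} that $(M,m)$ lies in one of the rectangles
\[
[30^\circ,58^\circ]\times[0^\circ,25^\circ],\qquad[30^\circ,50^\circ]\times[25^\circ,36^\circ],\qquad[36^\circ,47^\circ]\times[36^\circ,45^\circ].
\]
As~\eqref{eq:legs} allows, we take $\sigma=1-m$ on the first two and $\sigma=0.45(M+m)$ on the third.

On each rectangle, $T$ is convex in $M$ and in $m$ separately. For the last two terms this is clear, as $\sigma$ and $\beta-\sigma$ are non-negative affine functions. The term $J^*$ is the maximum of $s(M)+s(m)$ and $\frac12(M-\cos m\sin M)-m/16$, both of which are separately convex. So $T$ is largest at a vertex. The table gives upper bounds at all the vertices, apart from $(50^\circ,25^\circ)$, which belongs to the first rectangle.
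\[
\begin{array}{cc|c|ccc|c}
M&m&\sigma&J^*&(\sigma^3+(\beta-\sigma)^3)/77&\psi(\beta/2)&T\\ \hline
30^\circ&0^\circ&1-m&0.0118&0.0680&0.0323&0.1121\\
58^\circ&0^\circ&1-m&0.0822&0.0317&0.0008&0.1147\\
30^\circ&25^\circ&1-m&0.0187&0.0574&0.0031&0.0792\\
58^\circ&25^\circ&1-m&0.0946&0.0211&0&0.1157\\
30^\circ&36^\circ&1-m&0.0321&0.0557&0&0.0878\\
50^\circ&36^\circ&1-m&0.0872&0.0273&0&0.1145\\ \hline
36^\circ&36^\circ&0.45(M+m)&0.0406&0.0322&0&0.0728\\
47^\circ&36^\circ&0.45(M+m)&0.0751&0.0183&0&0.0934\\
36^\circ&45^\circ&0.45(M+m)&0.0595&0.0203&0&0.0798\\
47^\circ&45^\circ&0.45(M+m)&0.1025&0.0119&0&0.1144
\end{array}
\]
In every row $T<0.116$.

\medskip
\noindent\textbf{Case (iii): $M\ge58^\circ$.}
Here $M\le60^\circ$, and $m<5^\circ$ by~\eqref{eq:fail}. Thus $\sin^2(m/2)\le m/16$, and the main gap costs at most $s(\pi/3)+s(\pi/36)<0.0907$. Lemma~\ref{lem:normal}(i) gives $L\ge2\sin29^\circ\cos2.5^\circ>0.968$, so $1-L^2<\frac{15}8(0.19)^2$. By Lemma~\ref{lem:product},
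\begin{equation}\label{eq:nodiam}
\min\{|AP(\theta)|,|BQ(\theta)|\}<0.19\qquad\text{for all }\theta\in[0,\beta].
\end{equation}

Suppose that another gap has $c>0.36$. By~\eqref{eq:legs}, $p=\beta-q\le\pi-1-M<1.13$. We also have $d_1+c+|P(\theta_2)C|\le p$ and $d_2+|P(\theta_2)C|\ge|AC|\ge L$. Therefore
\[
d_2-d_1\ge c+L-p>0.198,
\]
and in particular $d_1<0.802$. Apply Lemma~\ref{lem:other} with $\ell=0.3<c$ if $d_1<0.3$, and with $\ell=d_1+0.005$ otherwise. Either choice contradicts~\eqref{eq:nodiam}.

By symmetry, all the other gaps have $c,c'\le0.36$. By Lemma~\ref{lem:chords}, together they cost at most $(0.36)^2\beta/11<0.0251$, as $\beta<2.13$. The total is again less than $0.116$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

Theorems~\ref{thm:online} and~\ref{thm:local} suggest that the original example of C\u{a}linescu and Dumitrescu is optimal.

\begin{conjecture}\label{conj:R}
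Every universal case has area at least $\pi/3-\sqrt3/4$.
\end{conjecture}

The constant in Theorem~\ref{thm:global} has not been optimised. For instance, Lemma~\ref{lem:cost} already loses about $0.018$ when $K=R$. However, a proof of Conjecture~\ref{conj:R} that uses only the rulers $1,\ell,\dots,1$ would have little room even far from $R$. In a disc of diameter $1$, take the convex hull of the diameters with directions in $[0,\pi/4]\cup\{\pi/2\}$. It contains a copy of every rectangle with unit diagonals, so all these rulers fold into it, and its area is only $0.623\ldots$.

\begin{question}
Is there a case of area less than $\area(R)$ into which all the rulers $1,\ell,1,\ell,\dots,1$ can be folded?
\end{question}

Finally, the description of the set $G$ in Section~\ref{sec:online} does not use the convexity of $K$. It may therefore help with the following problem, for which the constructions in~\cite{JJJ} are the natural candidates.

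\begin{problem}
Determine the least area of a simply connected set of diameter $1$ into which every ruler, links included, can be folded online.
\end{problem}

\end{document}
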